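\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The critical level of confirmation bias in social networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents average their neighbours' beliefs and, in every period, ignore those whose current belief is too far from their own. We find the exact amount of this confirmation bias that learning can withstand on all reversible networks. Below a critical level, which depends only on the distribution of signals, every large society learns the truth, and the time it takes is within a constant factor of the unbiased benchmark. Above it, there are networks, fixed before signals are drawn, on which society splits for ever with non-vanishing probability. In fact, every mean-preserving contraction of the signal distribution that avoids the middle range of beliefs can arise in the long run, and a bounded number of agents with vanishing influence can bring it about. For uniform signals the critical level is $1/4$. We also determine when confirmation bias can reverse an election permanently.
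\end{abstract}

\newpage
\begin{quote}
\emph{\footnotesize The human understanding when it has once adopted an opinion [\ldots] draws all things else to support and agree with it.}
\begin{flushright}\footnotesize F. Bacon, \emph{Novum Organum}, 1620.\end{flushright}
\end{quote}

A large society of people who simply average each other's opinions learns the truth, provided that nobody is too influential \citep{gj10}. Confirmation bias threatens this conclusion, because people stop listening to those who disagree with them. \citet{gl} study a model in which agents cut such links once, before learning starts, and hold the network fixed afterwards for tractability. But disagreement changes as people learn. Old links can be restored and others can break, so that beliefs and the network evolve together.

This paper asks how much confirmation bias a society can bear when they do. We apply Gallo and Langtry's rule in every period. Beliefs lie in $[0,1]$, and an agent with bias $q$ ignores any neighbour whose belief currently differs from hers by more than $1-q$. She keeps the freed weight for herself. The resulting process is nonlinear and discontinuous.

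Our main result is a sharp threshold for reversible networks. There is exactly one way to divide the signals at a cutoff so that the two group means are equally far from the two ends of the belief space. Call this distance $q^*$. If $q<q^*$, then \emph{every} large society reaches a consensus on the truth. Disagreement decays at a rate proportional to the spectral gap of the original network, however the links break and re-form. If $q>q^*$, then there are large societies in which, with non-vanishing probability, almost everybody is wrong for ever.

We also describe what can happen above the threshold. Long-run beliefs must be a mean-preserving contraction of the signals, and without consensus nobody can hold a belief in $(q,1-q)$. Up to the two endpoints of this interval, these are the \emph{only} restrictions on long-run disagreement. A network chosen without knowledge of any signal can use confirmation bias to sort the population into any such set of camps.

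There are two applications. The first gives a condition, sharp up to equality, for the candidate who is behind in both the mean and the median signal to be able to win every election from some date onwards. The second concerns misinformation, which Gallo and Langtry raise as a direction for research. A negligible group of liars is powerless on every reversible network below $q^*$, and can be decisive above it.

The networks that show sharpness are engineered and have very unequal weights. If all agents are honest, they fail with a probability that is small, although it does not vanish as society grows. The results therefore identify what can be guaranteed without knowing the network. They do not say that typical networks fail just above $q^*$.

\textbf{Literature review.} The paper draws on three lines of work.

\textbf{Social learning.} The updating rule is due to \citet{degroot}. We use the notion of wisdom in \citet{gj10}, and compare speed with the spectral benchmark used by \citet{gj12}. In \citet{gl}, the level of bias that destroys consensus depends on the network and on the realized signals, and speed is studied by comparing two fixed Markov chains. Here the chain depends on current beliefs and the threshold depends only on the signal distribution.

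\textbf{Bounded confidence.} Models in which links are re-evaluated over time go back to \citet{deffuant} and \citet{hk}. Their confidence bound is our $1-q$. Convergence of beliefs in models of this kind is known \citep{lorenz}. For the Deffuant model with uniform opinions, simulations led \citet{fortunato} to propose that the critical confidence bound is $1/2$ whatever the graph. \citet{lanchier} and \citet{haggstrom} proved this on the line. On lattices of any dimension, \citet{hh} proved that a bound above $3/4$ gives weak consensus. \citet{ll} bound the probability of consensus on any finite graph.

The idea of using a convex function to show that some beliefs stay moderate is from \citet{hh}, who apply it to general distributions as well. We claim no novelty for $q<q^*$ as a sufficient condition for eventual consensus. Our contributions are the rate of convergence, the proof that the condition is sharp, and the description of all outcomes beyond it. In particular, for weighted reversible networks the network-free confidence bound is $3/4$ rather than $1/2$. This does not settle Fortunato's conjecture, which concerns unweighted graphs.

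\textbf{Persuasion and control.} Mean-preserving contractions are the distributions of posterior means available to a Bayesian persuader \citep{gk}. We show that the same set appears among naive learners. One step of the proof uses the extreme-point argument of \citet{kms} and \citet{arieli}. Work on steering bounded confidence dynamics, such as \citet{campaign} and \citet{nugent}, has a controller who knows the opinions and acts over time. Our construction has no such controller: every agent follows the same rule in every period.

\section{Model}\label{model}

\paragraph{Agents and the network.} Finitely many agents are connected by a \emph{network} $T$. This is a row-stochastic, strongly connected matrix with $T_{ii}\ge\frac12$ for all $i$. Agent $i$'s \emph{influence} is $s_i$, where $sT=s$ and $\sum_i s_i=1$. The network is \emph{reversible} if $s_iT_{ij}=s_jT_{ji}$ for all $i,j$. In that case $\lambda_2$ denotes its second largest eigenvalue.

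\paragraph{Signals.} Agents receive independent signals $X_i$ from a distribution $F$ on $[0,1]$ whose distribution function is continuous and strictly increasing. The \emph{truth} is its mean $\mu$. Unless stated otherwise, initial beliefs are $x_{i0}=X_i$.

\paragraph{Learning.} Agents apply the rule of \citet{gl} to their current beliefs.

\begin{defn}\label{rule}
With confirmation bias $q\in(0,1)$, beliefs evolve according to
\[
x_{i,t+1}=x_{it}+\sum_{j:\ |x_{jt}-x_{it}|\le 1-q}T_{ij}\,(x_{jt}-x_{it}).
\]
A link is \emph{active} at $t$ if $|x_{jt}-x_{it}|\le1-q$, and \emph{cut} otherwise.
\end{defn}

\begin{defn}
A \emph{large society} is a sequence of networks along which $\max_i s_i\to0$. It is \emph{wise} if $\limsup_{t\to\infty}\max_i|x_{it}-\mu|$ tends to zero in probability along the sequence.
\end{defn}

\paragraph{Discussion.} The first period of learning is the same as in \citet{gl}. Reversibility and $T_{ii}\ge\frac12$ are the assumptions of their main theorem. Without confirmation bias every large society is wise, so any failure of wisdom below is caused by the bias.

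\section{How much confirmation bias learning can withstand}\label{main}

Section \ref{consensus} gives the threshold. Sections \ref{speed} and \ref{polarization} describe learning below and above it. Section \ref{directed} shows that reversibility is needed. All proofs are in the Appendix.

\subsection{Consensus}\label{consensus}

The \emph{distribution of beliefs} at $t$ is $\nu_t=\sum_i s_i\delta_{x_{it}}$. A distribution $\nu$ is a \emph{mean-preserving contraction} of $\nu'$ if $\int\psi\,d\nu\le\int\psi\,d\nu'$ for every continuous convex $\psi$. Call a belief \emph{moderate} if it lies in $(q,1-q)$. An agent with a moderate belief listens to all her neighbours. If $q>\frac12$, both $(q,1-q)$ and $[q,1-q]$ are empty.

\begin{prop}\label{basic}
On a reversible network, beliefs converge from any initial beliefs, and $\nu_\infty$ is a mean-preserving contraction of $\nu_0$. Either all long-run beliefs are equal or none is moderate.
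\end{prop}

For a cutoff $c\in(0,1)$, let $\underline m(c)=\E[X\mid X<c]$ and $\overline m(c)=\E[X\mid X>c]$. Their sum increases continuously and strictly from $\mu$ to $1+\mu$, so it equals $1$ at a unique cutoff $c^*$.

\begin{defn}
The \emph{critical bias} is $q^*=\underline m(c^*)=1-\overline m(c^*)$.
\end{defn}

Note that $0<q^*<\mu<1-q^*$. Uniform signals give $c^*=\frac12$ and $q^*=\frac14$.

\begin{thm}\label{threshold}
If $q<q^*$, then every large reversible society is wise. If $q>q^*$, then some large reversible society is not wise.
\end{thm}

Each half is a consequence of a stronger result, to which we now turn.

\subsection{Speed of learning}\label{speed}

We measure disagreement by the variance $V_t$ of $\nu_t$. Without bias $V_t\le\lambda_2^{2t}V_0$, with equality for some initial beliefs. The benchmark time scale of learning is therefore $1/(1-\lambda_2)$.

\begin{thm}\label{rate}
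Let $q<q^*$. There is $a>0$, depending only on $F$ and $q$, such that on every reversible network the following holds with probability at least $1-\exp(-a/\max_i s_i)$. For all $t$,
\[
V_t\le\Big(1-\frac{(q^*-q)^3}{192}\,(1-\lambda_2)\Big)^{t}\,V_0 ,
\]
and all beliefs converge to $\sum_i s_ix_{i0}$. On the same event, this remains true if any agents with total influence at most $a$ replace their signals by arbitrary initial beliefs.
\end{thm}

The slowdown does not depend on the size or shape of the network. This may be surprising, because the active network can be disconnected, in which case it has no spectral gap. The idea of the proof is that every cut link joins a belief below $q$ to a belief above $1-q$. If we wrap the belief space into a circle and glue these two ranges to one point, then no cut link carries any disagreement. The spectral gap of the \emph{original} network then applies on the circle. When $q<q^*$, a fixed share of society always stays away from the glued point, so agreement on the circle implies agreement in beliefs.

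\subsection{Polarization}\label{polarization}

Distances between distributions are in the Wasserstein metric.

\begin{defn}
A distribution $\nu$ is \emph{attainable} if, for every $\epsilon>0$, there is a large reversible society in which $\nu_\infty$ is within $\epsilon$ of $\nu$ with probability bounded away from zero.
\end{defn}

\begin{thm}\label{outcomes}
Fix any $q\in(0,1)$.
\begin{enumerate}
\item[(i)] An attainable distribution is a mean-preserving contraction of $F$. Either it is $\delta_\mu$, or it has no mass on $(q,1-q)$.
\item[(ii)] Every mean-preserving contraction $\nu$ of $F$ with no mass on $[q,1-q]$ is attainable. More precisely, for every $\epsilon>0$ there is a large reversible society containing a fixed number of agents, the \emph{partisans}, each with a fixed non-degenerate interval of beliefs, with the following property. If the partisans start in their intervals, then with probability tending to one the long-run distribution of beliefs is within $\epsilon$ of $\nu$. This holds whether agents are counted by influence or by head.
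\end{enumerate}
\end{thm}

Honest partisans start in their intervals with a fixed positive probability, which is why the second statement in (ii) implies the first. When $q>\frac12$, the attainable distributions are exactly the mean-preserving contractions of $F$.

To see the difficulty, take uniform signals and $q$ slightly above $\frac14$. Consensus can fail only if the population is sorted almost perfectly into two camps, with beliefs near $\frac14$ and $\frac34$. These camps are willing to listen to each other, so they must be kept apart by a barrier such as
\[
\tfrac14\ \text{---}\ 1\ \text{---}\ 0\ \text{---}\ \tfrac34 ,
\]
in which all three links are cut. Since signals are unknown, the network must offer each agent a route to either camp, and a barrier must then form on the wrong route. The agents who make up the barriers start with random beliefs. Moreover, a single missing barrier would eventually merge the camps.

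In our construction almost all influence belongs to $n$ agents who change their minds slowly. Each is attached to a small cell of agents who react quickly. The partisans' initial beliefs travel down a few paths and reach all cells as a sequence of swings in opinion. A slow swing drags neighbours along, while a fast swing leaves them behind. This is enough to erase the cells' random beliefs, build the barriers, and remove exactly one barrier in each cell according to the signal of the agent it serves.

\subsection{Directed networks}\label{directed}

Without reversibility there is no safe level of bias.

\begin{prop}\label{nonrev}
For every $q\in(0,1)$ and $\eta>0$, there is a large society in which, with probability bounded away from zero, every agent with a signal above $q$, apart from at most three, converges to a belief of at least $1-\eta$.
\end{prop}

In a reversible network an agent cannot move others without being moved herself. In a directed network, confirmation bias can stop her from listening while others continue to listen to her.

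\section{Permanent shock elections}\label{elections}

As in \citet{gl}, an agent votes Right if her belief is above $\frac12$ and Left if it is below. Suppose that the mean and the median of $F$ are both below $\frac12$. In a large society Left then wins before learning, and also after unbiased learning. The shock elections in \citet{gl} are temporary victories for Right. We say there is a \emph{permanent shock} if Right wins every election from some date onwards. Let $m^+$ be the mean of the upper half of $F$.

\begin{prop}\label{shock}
(i) If $m^+>\max\{\frac12,1-q\}$, then some large reversible society has a permanent shock with probability bounded away from zero, whether votes are counted by influence or by head.

(ii) If $m^+<\max\{\frac12,1-q\}$ and votes are counted by influence, then in every large reversible society, with probability tending to one, Left wins every election from some date onwards.
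\end{prop}

\paragraph{An example.} Let signals have density $2(1-x)$. The truth is $\frac13$, and three quarters of voters initially support Left. Here $m^+=1-\sqrt2/3$, so permanent shocks become possible as $q$ passes $\sqrt2/3\approx0.47$.

\section{Misinformation}\label{misinformation}

Suppose that a coalition can choose its members' initial beliefs, after which they learn like everyone else.

\begin{prop}\label{liars}
If $q<q^*$, then every large reversible society remains wise against any coalition with vanishing total influence, even one that knows all signals. If $q>q^*$, then for every $\epsilon>0$ there is a large reversible society with a coalition of fixed size that, knowing no signals, achieves the following with probability tending to one: a share at least $1-\epsilon$ of the agents end within $\epsilon$ of $q^*$ or of $1-q^*$.
\end{prop}

The coalition barely changes the average belief, which is conserved by learning. It succeeds by preventing society from reaching that average.

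\section{Conclusion}

When links are reconsidered in every period, confirmation bias has a critical level. Below it, the bias costs at most a constant factor in the time scale of learning on any large reversible network. Above it, a suitable network can produce any pattern of lasting disagreement that averaging permits.

We have not treated the case $q=q^*$. It also remains open whether failure just above $q^*$ can have probability close to one when all agents are honest, and what the critical level is when all agents have equal influence.

\appendix
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\section{Proofs}

Write $\theta=1-q$, and let $\varphi(d)=d$ if $|d|\le\theta$ and $\varphi(d)=0$ otherwise. The learning rule is $x_{i,t+1}=x_{it}+\sum_jT_{ij}\varphi(x_{jt}-x_{it})$.

\subsection{Restrictions that hold on every reversible network}

We have $x_{t+1}=T_tx_t$, where $T_t$ moves the weight of cut links to the diagonal. Links are cut in pairs, so $T_t$ is reversible with respect to $s$. Hence $\sum_is_ix_{it}$ is constant, and Jensen's inequality gives
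\begin{equation}\label{jensen}
\textstyle\sum_is_i\psi(x_{it})\ \text{ is non-increasing in $t$ for every convex }\psi .
\end{equation}
The diagonal of $T_t$ is at least $\frac12$, so its eigenvalues lie in $[0,1]$. Thus $\langle x,T_t^2x\rangle_s\le\langle x,T_tx\rangle_s$, and
\begin{equation}\label{energy}
V_t-V_{t+1}\ \ge\ \mathcal E_t:=\tfrac12\textstyle\sum_{i,j}s_iT_{ij}\,\varphi(x_{jt}-x_{it})^2 .
\end{equation}

\paragraph{Proof of Proposition \ref{basic}.}
By \eqref{jensen}, $\sum_is_i(x_{it}-c)_+$ converges for every $c$. These numbers determine a distribution, so all limit points of $x_t$ have the same distribution of beliefs. Each sequence $(x_{it})_t$ therefore has finitely many limit points. By \eqref{energy}, $\mathcal E_t\to0$, so its increments tend to zero and it converges. The contraction property is \eqref{jensen}.

Since $\mathcal E_t\to0$, the limits of two neighbours are equal or differ by at least $\theta$. A moderate belief differs from every belief by less than $\theta$. If one limit is moderate, it is therefore shared by all neighbours, and by connectedness by everybody. \hfill\qed

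\paragraph{Proof of Theorem \ref{rate}.}
\textbf{Step 1: a share of society stays moderate.} Let $\Delta=(q^*-q)/2$ and $I=[q+\Delta,1-q-\Delta]$. Since $q^*<c^*<1-q^*$, we can define the concave function
\[
\Lambda(x)=\min\Big\{\frac{x-q^*}{c^*-q^*},\ \frac{1-q^*-x}{1-q^*-c^*}\Big\}.
\]
Its kink is at $c^*$, and by the definition of $q^*$ it has conditional mean zero on each side. So $\E\Lambda(X)=0$. Let $C$ be the length of its range. By Hoeffding's inequality and $\sum_is_i^2\le\max_is_i$, the event $\sum_is_i\Lambda(X_i)\ge-\Delta/4$ has probability at least $1-\exp(-a/\max_is_i)$, where $a=\Delta^2/(8C^2)$.

We work on this event. Changing the initial beliefs of agents with total influence at most $a$ changes the sum by at most $aC\le\Delta/4$. By \eqref{jensen}, $\sum_is_i\Lambda(x_{it})\ge-\Delta/2$ for all $t$. Now $\Lambda\le1$ everywhere and $\Lambda\le-\Delta$ outside $I$. Hence $\nu_t(I)-\Delta(1-\nu_t(I))\ge-\Delta/2$, which gives $\nu_t(I)\ge\Delta/3$.

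\textbf{Step 2: the circle.} Let $\ell=1-2q$. Define $\chi:[0,1]\to\mathbb C$ by $\chi(x)=\frac{\ell}{2\pi}e^{2\pi\mathrm i(x-q)/\ell}$ on $[q,1-q]$, and $\chi(x)=\frac\ell{2\pi}$ elsewhere. Write $\chi_i=\chi(x_{it})$. The map $\chi$ is 1-Lipschitz, and $\chi_i=\chi_j$ on every cut link. So $|\chi_i-\chi_j|\le|\varphi(x_{jt}-x_{it})|$ on every link. The variational characterization of $\lambda_2$ gives
\[
\mathcal E_t\ \ge\ \tfrac12\sum_{i,j}s_iT_{ij}|\chi_i-\chi_j|^2\ \ge\ \frac{1-\lambda_2}2\sum_{i,j}s_is_j|\chi_i-\chi_j|^2 .
\]
If $x_{jt}\in I$, the shorter arc from $\chi_j$ to $\chi_i$ has length at least $\min\{|x_{it}-x_{jt}|,\Delta\}\ge\Delta|x_{it}-x_{jt}|$. The chord is at least half as long. Also $\sum_is_i(x_{it}-x_{jt})^2\ge V_t$. Keeping only these $j$,
\[
\mathcal E_t\ \ge\ \frac{1-\lambda_2}2\cdot\frac\Delta3\cdot\frac{\Delta^2}4\,V_t=\frac{(q^*-q)^3}{192}(1-\lambda_2)V_t .
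\]
The theorem follows from \eqref{energy} and conservation of the mean. \hfill\qed

\paragraph{Proof of Theorem \ref{outcomes}(i).}
In a large society $\nu_0\to F$ in probability. If $\nu$ is attainable, there are therefore realizations with $\nu_0$ arbitrarily close to $F$ and $\nu_\infty$ arbitrarily close to $\nu$. Each property in Proposition \ref{basic} is preserved under limits: being a contraction, being a point mass, and having no mass on an open interval. \hfill\qed

\subsection{The construction}

We now prove Theorem \ref{outcomes}(ii). Divide $[0,1]$ into finitely many short intervals, each contained in or disjoint from $[q,1-q]$, and move the mass of $\nu$ in each to its conditional mean. This changes $\nu$ as little as we like and preserves the hypotheses. So we may assume that
\[
\nu=\textstyle\sum_{k=1}^Kp_k\delta_{y_k},\qquad y_1<\dots<y_K,\quad p_k>0,\quad y_k\notin[q,1-q].
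\]
The first lemma shows that it is enough to sort agents by cutoffs. Its proof is a finite version of the argument in \citet{kms} and \citet{arieli}. We always put $c_0=-\frac12$ and $c_K=\frac32$.

\begin{lem}\label{cutoffs}
There are random cutoffs $0\le c_1\le\dots\le c_{K-1}\le1$, independent of $X\sim F$ and taking finitely many values, such that the event $c_{k-1}<X<c_k$ has probability $p_k$ and $X$ has conditional mean $y_k$ on it.
\end{lem}

\begin{proof}
Let $G(u)=\int_0^uF^{-1}$, which is convex. For a probability vector $p$, put $P_k=\sum_{j\le k}p_j$ and $Y_k=\sum_{j\le k}p_jy_j$. Let $\mathcal P$ be the compact convex set of $p$ with $Y_k\ge G(P_k)$ for all $k$ and $Y_K=\mu$. Our $p$ is in $\mathcal P$, because with $c=F^{-1}(P_k)$,
\[
cP_k-Y_k\le\textstyle\int(c-y)_+\,d\nu\le\E(c-X)_+=cP_k-G(P_k).
\]
It suffices to find finitely valued random $0=U_0\le U_1\le\dots\le U_K=1$ with $\E U_k=P_k$ and $\E G(U_k)=Y_k$, and to set $c_k=F^{-1}(U_k)$ for $0<k<K$. The vectors $p$ for which this is possible form a convex set. So we may assume that $p$ is an extreme point of $\mathcal P$.

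Call $k$ tight if $Y_k=G(P_k)$, and set $U_k=P_k$ for such $k$. The indices $0$ and $K$ are tight. Let $i<j$ be consecutive tight indices with $j>i+1$. Then $p_{i+1}$ and $p_j$ are positive, since otherwise $i+1$ or $j-1$ would be tight. No entry between them is positive. If one were, we could perturb the three entries in both directions, preserving their sum and their contribution to the mean, and stay in $\mathcal P$.

So $(P_k,Y_k)$ is the same point for all $i<k<j$. It lies above the graph of $G$ and, since $y_{i+1}<y_j$, below the chord of $G$ over $[P_i,P_j]$. It is therefore a finite convex combination of points of that graph. Let $U_k$, for all $i<k<j$, be the corresponding random point of $[P_i,P_j]$.
\end{proof}

\paragraph{Constants.} Choose $0\le A<B\le1$ with $\theta<B-A<2\theta$ such that no $y_k$ lies in $[B-\theta,A+\theta]$. If $q<\frac12$, take $A=0$ and $B=1$. If $q\ge\frac12$, pick $\xi\in[\theta,1-\theta]$ that is not an atom of $\nu$, and take $A=\xi-\theta+\eta$ and $B=\xi+\theta-\eta$ with $\eta$ small. Choose $\beta>0$ so that $10\beta$ is smaller than each of
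\[
B-A-\theta,\qquad 2\theta-(B-A),\qquad \min_k\operatorname{dist}\big(y_k,[B-\theta,A+\theta]\big).
\]
In particular $20\beta<\theta$. Let $y_1,\dots,y_J$ be the atoms below $B-\theta$. Call $k$ \emph{low} if $k\le J$ and \emph{high} otherwise. Fix an integer $L\ge2/\theta$, put $\kappa=(L+1)\beta$, and fix an integer $M$ that is large compared with $(K+L)/\epsilon$.

Next let $N$ be large and $\gamma=N^{-20}$. The symbols $O(\cdot)$ and $o(1)$ refer to $N\to\infty$ with the constants above fixed. They are uniform in time and in the initial beliefs. The size of society will tend to infinity only after $N$ has been fixed.

\paragraph{Masses and rates.} We give each agent a \emph{mass} $m_i$ and each link a \emph{conductance} $C_{ij}=C_{ji}$, and put $T_{ij}=\gamma C_{ij}/m_i$ for $j\ne i$. The network is then reversible, with influence proportional to mass. One period lasts $\gamma$ units of \emph{time}. The \emph{rate} of $i$ towards $j$ is $C_{ij}/m_i$, so the speed of a belief is at most the sum of the agent's rates. We use the same letter for an agent and her belief. An agent \emph{follows} a path if she stays within $o(1)$ of it.

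\begin{lem}\label{track}
Let $4\eta\le\theta$. Suppose that, during some time interval, a path $z$ has speed at most $\eta\rho$, an agent has links of total rate $\rho$ to agents who are within $\eta$ of $z$, and her other active links have total rate at most $\eta\rho$. If her initial distance from $z$ is $d\le\theta-\eta$, then after time $\tau$ it is at most $3\eta+de^{-\rho\tau}$.
\end{lem}

\begin{proof}
While the distance $d$ is at most $\theta-\eta$, the links of total rate $\rho$ are active. One period then changes $d$ to at most $(1-\gamma\rho)d+3\gamma\rho\eta$, which is again at most $\theta-\eta$.
\end{proof}

\paragraph{A cell.} A cell serves one agent $g_0$, its \emph{owner}, whose signal is $X$. It has the following parts.
\begin{itemize}
\item A \emph{hub} $h$ of mass $1$.
\item A \emph{chain}: a path $g_0,g_1,\dots,g_L,h$. Its links have conductance $\kappa$, and $g_1,\dots,g_L$ have mass $\kappa N^{-2}$.
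\item $M$ \emph{leaves} of mass $N^{-3}$, each linked to the hub with conductance $N^{-1}$.
\item $K+2$ \emph{valves}. A valve of strength $S$ is a path $h,u,v,w$, with $w$ linked to an agent outside the cell, the valve's \emph{line}. The agents $u,v,w$ have mass $SN^{-2}$. Starting from the hub, the four conductances are $S$, $SN$, $SN^3$ and $SN^5$.
\end{itemize}
Valves $1,\dots,K$ lead to the $K$ camps and have strength $N$. A further valve of strength $N$, the \emph{lift}, will separate high from low signals. The last valve, the \emph{probe}, has strength $1$ and will compare $X$ with the cutoffs. The rates in every valve are:
\[
\begin{array}{l|ccc}
 & u&v&w\\\hline
\text{towards the hub}&N^2&N^3&N^5\\
\text{towards the line}&N^3&N^5&N^7
\end{array}
\]
The hub always has speed $O(N)$.

In the next three lemmas we assume that the owner's rate is at most $N^{-2}$, and that each line stays within $1/N$ of a prescribed path in $[0,1]$, its \emph{script}. ``Moving a line'' refers to its script. The initial beliefs in the cell are arbitrary. A valve is \emph{open} if $u,v,w$ follow its script, and \emph{shut} if both links of $v$ are cut.

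\begin{lem}\label{valve}
(a) An open valve stays open while its line moves at speed at most $N^2$.

(b) For any $a_1,a_2,a_3,z\in[0,1]$, there is a script of duration $O(N^{-2})$ and speed at most $N^8$ that ends at $z$ and leaves $(u,v,w)=(a_1,a_2,a_3)+o(1)$, from any starting state. The hub moves by $o(1)$ meanwhile. We call this \emph{writing} $(a_1,a_2,a_3;z)$.

(c) Let $0\le\sigma\le\beta$ and $z\in\{A,B-3\beta\}$. Suppose that $(B-\sigma,A,B-3\beta;z)$ has been written, that the line stays at $z$, and that the hub starts below $u-\theta$. The valve stays shut until the link between $h$ and $u$ first becomes active. If this happens, the valve is open within further time $O(N^{-2}\log N)$, during which $h=B-\sigma-\theta+o(1)$. We then say that the valve is \emph{triggered}.
\end{lem}

\begin{proof}
(a) Apply Lemma \ref{track} to $w$, $v$ and $u$ in turn.

(b) Move the line across $[0,1]$ six times at speed $N^2$. During the first crossing it passes within $\theta/2$ of $w$, so by Lemma \ref{track}, $w$ follows it from the end of the second. The next two crossings do the same for $v$, and the last two for $u$.

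Now move the line to $a_1$ at speed $N^2$, to $a_2$ at speed $N^4$, to $a_3$ at speed $N^6$, and to $z$ at speed $N^8$. By Lemma \ref{track}, $u$ follows the first of these moves, $v$ the first two, and $w$ the first three. Their speeds are $O(N^3)$, $O(N^5)$ and $O(N^7)$ respectively, so each moves by $O(1/N)$ during the remaining moves. The hub has speed $O(N)$, so it moves by $O(1/N)$ in total.

(c) Since $B-3\beta-A>\theta+7\beta$, both links of $v$ are cut, and $w$ either is cut from the line or follows it at $B-3\beta$. So $u$ and $v$ are constant until the hub's link becomes active. At that time $h=b+o(1)$, where $b=B-\sigma-\theta$, and this remains true for time $O(N^{-2}\log N)$.

As long as $u>B-3\beta$, she is cut from $v$ and $u-h\ge\theta/2$. She therefore falls at speed at least $\theta N^2/2$. This is faster than the hub can move, so the link stays active, and $u\le B-3\beta$ within time $O(N^{-2})$. From then on $u,v,w$, the hub and the line all lie in $[A,B-3\beta]$, up to $o(1)$. Every point of this interval is within $\theta-2\beta$ of $b$.

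We claim that $|w-z|\le\theta-\beta$ at some moment in the next $N^{-2}\log N$ units of time. Suppose not. Then $w-z$ and $w-b$ have the same sign throughout, so the line can only pull $w$ towards $b$. Let $\Phi=(u-b)^2+(v-b)^2+(w-b)^2$. Its change per unit of time is at most
\[
-2N^2\textstyle\sum d^2+o(N^2),
\]
where the sum is over the belief differences $d$ on those of the links $hu$, $uv$, $vw$ that are active. The error term covers $h-b=o(1)$ and the second-order term, which is $O(\gamma N^{14})$.

Since $0\le\Phi\le3$, there is a moment at which all these differences are $o(1)$. The link $hu$ is active, so at that moment $u=b+o(1)$. Then $uv$ is active, so $v=b+o(1)$. Likewise $w=b+o(1)$, which contradicts $|w-z|>\theta-\beta$.

By the claim and Lemma \ref{track}, $w$ soon follows the line. Repeat the argument for $v$, dropping $w$ from $\Phi$ and letting $w$ play the part of the line. Then repeat it for $u$.
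\end{proof}

Part (c) has no intermediate case: one period of contact is enough to open the valve. This is what lets the construction work for \emph{every} signal, including those at a cutoff. The reflection $x\mapsto A+B-x$ gives a mirror version of (c) for the pattern $(A+\sigma,B,A+3\beta;B)$, which is triggered when the hub falls to $A+\sigma+\theta+o(1)$.

\begin{lem}\label{chain}
Suppose the hub follows a path that crosses $[0,1]$ at unit speed $4L+4$ times. Then for ever after, all links of the chain are active and $g_j=g_0+\frac j{L+1}(h-g_0)+o(1)$. In particular, the chain contributes $\beta(g_0-h)+o(1)$ to the velocity of the hub.
\end{lem}

\begin{proof}
Put $g_{L+1}=h$, and for link $j=0,\dots,L$ let $d_j=g_{j+1}-g_j$ and $f_j=\varphi(d_j)$. Let $\alpha=\gamma N^2$, and let $\alpha_0\le\alpha$ be the owner's weight on $g_1$. If link $j$ is active, its difference in the next period is
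\[
d_j'=\begin{cases}
(1-\alpha-\alpha_0)f_0+\alpha f_1&j=0,\\
(1-2\alpha)f_j+\alpha f_{j-1}+\alpha f_{j+1}&0<j<L,\\
(1-\alpha)f_L+\alpha f_{L-1}+O(\gamma N)&j=L .
\end{cases}
\]
Since $|f_j|\le\theta$, a link $j<L$ stays active once it is active.

Consider a time interval in which no link $j<L$ changes status. We claim that after its first $N^{-2}$ units, $|f_{L-1}|\le(1-\delta)\theta$, where $\delta>0$ depends only on $L$. This is clear if link $L-1$ is cut. Otherwise, iterate the first two formulas backwards over $1/\alpha$ periods, stopping at link $L$ or at a cut link. This expresses $f_{L-1}$ as a combination of earlier values of $f$. The weights are non-negative, sum to at most one, and are the probabilities of a random walk that steps each way with probability $\alpha$. For each $m\le L$, the walk takes exactly $m$ steps, all to the left, with probability at least some $2\delta>0$.

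If some link $j<L$ is cut, a value $0$ therefore has weight at least $2\delta$. If none is cut, each of the starting values $f_0,\dots,f_{L-1}$ has weight at least $2\delta$. Their sum lies in $[-1,1]$ and $L\ge2/\theta$, so one of them is at most $\theta/2$ and one is at least $-\theta/2$. The claim follows in both cases. Since $\gamma N=o(\alpha)$, the third formula shows that from then on, within the interval, link $L$ also stays active once it is active.

Suppose that $j<L$ is the last cut link below $L$, and that no link below $L$ changes status for four crossings. During the second, the hub passes $g_L$, so link $L$ becomes active and stays active. The agents $g_{j+1},\dots,g_L$ then average linearly at rate $N^2$, attached to a hub of speed $O(N)$. They follow the hub by the end of the third crossing. During the fourth, $g_{j+1}$ passes $g_j$, a contradiction.

So all links $j<L$ are active after $4L$ crossings, and link $L$ is active for ever after two more. The deviations of $g_1,\dots,g_L$ from the linear interpolation then average at rate $N^2$, with zero boundary values and forcing $O(N)$. After one more crossing they are $O(1/N)$.
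\end{proof}

\begin{lem}\label{sort}
Fix cutoffs $c_1\le\dots\le c_{K-1}$ in $[0,1]$. There are a time $H=O(\log N)$ and scripts of speed at most $N^8$, constant after $H-1$, such that at time $H$ the following holds for every $X$ and all initial beliefs in the cell.
\begin{enumerate}
\item[(a)] One valve $k\in\{1,\dots,K\}$ is open, and all other valves are shut. It is valve $k$ whenever $c_{k-1}+o(1)<X<c_k-o(1)$.
\item[(b)] The hub, the leaves and the agents of valve $k$ have beliefs $y_k+o(1)$. So do the agents $u$ of a set of shut valves that depends only on $k$. Apart from the links from these agents to the hub, every link of a shut valve has a belief difference above $\theta+6\beta$.
\item[(c)] The conclusion of Lemma \ref{chain} holds.
\end{enumerate}
The script of line $k$ ends at $y_k$, and those of the lift and the probe end at $A$. Only the probe's script depends on the cutoffs.
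\end{lem}

\begin{proof}
The owner's belief stays at $X+o(1)$ for time $O(\log N)$.

\textbf{Step 0: preparation.} Open all valves by writing $(0,0,0;0)$. Move all lines together across $[0,1]$ at unit speed $4L+6$ times, and then to $A$. By Lemma \ref{track}, the hub follows the lines after two crossings, and after two more the leaves follow the hub for ever. Lemma \ref{chain} gives (c). Now write $(B,B,B;B)$ on all valves except the probe. These valves are open, but are cut from the hub, which is at $A+o(1)$.

We record three facts for use in the remaining steps. Put $\sigma_i=i\beta/(K+1)$ for $i=1,\dots,K+1$.

\emph{Shut valves.} Consider a pattern as in Lemma \ref{valve}(c). If $z=A$, its line will later stay below $B-\theta-10\beta$, so $w$ remains cut from it. If the hub stays below $u-\theta$, the valve stays shut and $u$ does not move. Suppose instead that the hub is within $3\beta+o(1)$ of $B$ when the pattern is written, and afterwards stays above $A+\theta+\sigma_1-o(1)$. Then $u$ also stays above this level, so the valve stays shut, and $u$ soon follows the hub by Lemma \ref{track}. The mirror statements hold for the mirror pattern.

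\emph{The hub.} A shut valve acts on the hub only through $u$, who has mass at most $1/N$ and no other active link. Let $\hat h=h+\sum m_uu$, summing over shut valves, so that $\hat h=h+O(1/N)$. Exchanges between the hub and these agents cancel in $\hat h$. Writing and triggering move the hub by $o(1)$. At all other times, the velocity of $\hat h$ is
\begin{equation}\label{hub}
\sum_{\text{open valves}}S\,\varphi(u-h)+\beta(X-h)+o(1).
\end{equation}
Call the hub \emph{free} if the probe is the only open valve to which it has an active link. By \eqref{hub}, a free hub is within $o(1)$ of the solution of $\dot h=z-h+\beta(X-h)$, where $z$ is the probe's script. Call the hub \emph{held} if it has an active link to an open valve of strength $N$. By \eqref{hub}, a held hub moves to the range of the lines that hold it in time $o(1)$, monotonically up to $o(1)$, and then stays within $o(1)$ of that range. In the steps below, the link from a free hub to the probe, and from a hub to a valve it has triggered, has a difference below $\theta-\beta$. So these links do stay active.

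\emph{Tests.} Suppose that a pattern with $\sigma=\sigma_i$ has just been written on a valve, and put $b=B-\sigma_i-\theta$. A \emph{test at $c$}, for $c\in[-\frac12,\frac32]$, is the following script for the probe. It moves in unit time from $A$ to $b+\beta(b-c)$, waits for time $\log N$, returns to $A$ in unit time, and waits for time $\log N$. A free hub that starts within $\beta+o(1)$ of $A$ rises towards
\[
b+\frac{\beta}{1+\beta}(X-c),
\]
and gets within $o(1)$ of this level unless it triggers the valve first. So it triggers the valve if $X>c+o(1)$, and does not if $X<c-o(1)$.

For every $X$ there are only two possibilities. Either the valve is triggered, at least $\frac12\log N$ before the test ends, or it stays shut and the hub returns to within $\beta+o(1)$ of $A$. While free, the hub never exceeds $b+o(1)$. It therefore stays cut from valves written with a smaller $\sigma$, and from open valves at $B$. A test has no effect on a held hub beyond $o(1)$.

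\textbf{Step 1: separating high from low.} Write $(B-\sigma_1,A,B-3\beta;B-3\beta)$ on the lift and test at $c_J$. If the lift is triggered, it pulls the hub up. Valves $1,\dots,K$ can only pull it towards $B$. So the hub ends in $[B-3\beta,B]$, up to $o(1)$, and we call it \emph{lifted}. If $J=0$ every hub is lifted, and if $J=K$ none is.

\textbf{Step 2: low camps.} For $k=J,J-1,\dots,1$ in turn, write $(B-\sigma_i,A,B-3\beta;A)$ on valve $k$, using the next unused $\sigma_i$, and test at $c_{k-1}$. A hub that triggers valve $k$ is pulled down to $A$ and held there, so it triggers no other valve. Since $c_0=-\frac12$, every hub that is not lifted triggers exactly one low valve. A lifted hub stays held in $[B-3\beta,B]$, up to $o(1)$, and its low valves stay shut.

\textbf{Step 3: changing sides.} Move the probe's line to $B$ in unit time. Then simultaneously write $(B,A,B-3\beta;A)$ on the lift and $(A,A,A;A)$ on all high valves, and wait for time $\log N$. The lift is now shut in every case. A hub that was not lifted is still held at $A$. A lifted hub is free, and ends within $\beta+o(1)$ of $B$.

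\textbf{Step 4: high camps.} This is the mirror image of Step 2. For $k=J+1,\dots,K$ in turn, write $(A+\sigma_i,B,A+3\beta;B)$ on valve $k$, using the next unused $\sigma_i$. Run the test at $c_k$ with the probe starting from and returning to $B$, and with $b=A+\sigma_i+\theta$. A free hub triggers the valve if $X<c_k-o(1)$, and does not if $X>c_k+o(1)$. Since $c_K=\frac32$, every lifted hub triggers exactly one high valve and is then held at $B$. It never falls below $A+\theta+\sigma_1-o(1)$, so its low valves and its lift stay shut. The other hubs stay at $A$, and their high valves stay shut.

\textbf{Step 5: finishing.} Write $(B,A,B-3\beta;A)$ on the probe. Move each line $k$ to $y_k$ in unit time, and wait for at least one unit, until a time $H$ that is a multiple of $\gamma$. The hub follows the line of its one open valve. Low lines stay below $B-\theta-10\beta$ and high lines stay above $A+\theta+10\beta$, so all other valves stay shut.

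The outcomes of the tests give (a). If $k$ is low, the agents $u$ of shut valves who follow the hub are those of the high valves. If $k$ is high, they are those of the low valves, the lift and the probe. All other agents of shut valves keep their written beliefs. By the choice of $\beta$, the differences in (b) are at least $\theta+7\beta-o(1)$.
\end{proof}

\paragraph{Proof of Theorem \ref{outcomes}(ii).}
\textbf{Step 1: the network.} Take $n$ owners, each of mass $1$. Assign them the finitely many cutoff vectors of Lemma \ref{cutoffs}, in proportion to their probabilities up to rounding. Let $R=H/\gamma$. Give each owner a cell, with all its masses and conductances multiplied by $n^{-R-3}$. This leaves the rates of the agents in the cell unchanged, while the owner's rate tends to zero as $n\to\infty$. All cells share the same lines $1,\dots,K$ and the same line for the lift. Cells with the same cutoffs share a line for the probe.

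Each line is the first agent $e_0$ of its own path $e_0,\dots,e_R$. The agents on these paths are the partisans, and their number does not depend on $n$. Give $e_r$ mass $n^{r-R-1}$, and choose conductances so that $e_r$ puts weight $\frac14$ on $e_{r+1}$. Then $e_{r+1}$ puts weight $1/(4n)$ on $e_r$, and $e_0$ puts total weight at most $\gamma N^6/n$ on the cells.

For large $n$ this is a connected reversible network with $T_{ii}\ge\frac12$. Each agent has influence at most $1/n$, and the owners' total influence tends to one.

\textbf{Step 2: the partisans produce the scripts.} For a line with script $z$, let the interval of partisan $e_r$ consist of the beliefs within $1/(3N)$ of $z(4\gamma r)$. Suppose for a moment that $e_r$ starts exactly at $z(4\gamma r)$ and that the weights of order $1/n$ are zero. Since $z$ is constant after $H-1$, linear averaging gives
\[
e_{rt}=\E\,z\big(4\gamma(r+Z_t)\big),\qquad Z_t\sim\mathrm{Binomial}(t,\tfrac14).
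\]
For $t\le R$, this differs from $z(4\gamma r+\gamma t)$ by at most $2N^8\gamma\sqrt t\le2N^{-2}\sqrt H$.

The true initial beliefs add an error of at most $1/(3N)$. The neglected weights add at most $R/n$. So for large $n$, each $e_{rt}$ is within $1/N$ of $z(4\gamma r+\gamma t)$ for all $t\le R$. By induction on $t$, the links of the path stay active, which justifies linear averaging. Lemma \ref{sort} therefore applies to all cells at once. At time $H$, every partisan is within $1/N$ of the final value of her script.

Let $\mathcal C_k$ be the set of cells whose valve $k$ is open at time $H$. Apply the Glivenko--Cantelli theorem to the owners with each cutoff vector. By Lemmas \ref{cutoffs} and \ref{sort}(a) and the continuity of $F$, with probability tending to one as $n\to\infty$,
\begin{equation}\label{lln}
|\mathcal C_k|/n=p_k+o(1),\qquad\text{the mean belief of the owners in }\mathcal C_k\text{ at time $H$ is }y_k+o(1)
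\end{equation}
for all $k$. We work on this event.

\textbf{Step 3: the camps last for ever.} Let \emph{camp $k$} be the set of agents connected to line $k$ by active links at time $H$. By Lemma \ref{sort}, it consists of the partisans of line $k$ and, for each cell in $\mathcal C_k$, the owner, the chain, and the agents listed in Lemma \ref{sort}(b). Call its members \emph{inner} if they are neither owners nor among $g_1,\dots,g_L$.

As long as the inner members of every camp $k$ are within $\beta$ of $y_k$, no link changes status. Indeed, chains stay active by Lemma \ref{chain}, and links between inner members are active. The partisans of the lift and the probes average only among themselves. All other agents outside the camps are isolated, so the cut links stay cut by Lemma \ref{sort}(b). It thus suffices to show that, under the linear dynamics with the active links of time $H$, inner members stay within $o(1)$ of $y_k$.

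All cells in $\mathcal C_k$ have the same active links and the same weights. Average the beliefs of corresponding camp members over these cells. These averages, together with the beliefs of the partisans of line $k$, evolve by a stochastic matrix. At time $H$ they all equal $y_k+o(1)$, by \eqref{lln} and Lemma \ref{sort}(b) and (c). So they stay within $o(1)$ of $y_k$.

Now consider the deviations of one cell and its owner from these averages. They evolve with the same weights, with the line replaced by the constant $0$. Let $\eta=o(1)$ bound the deviations of the inner members at time $H$. Define a function $\Psi$ that is $0$ at the line, takes the values
\[
\eta+\kappa/N,\qquad\eta+2\kappa/N,\qquad\eta+3\kappa/N
\]
at $w,v,u$ of valve $k$ respectively, equals $\eta+4\kappa/N$ at the hub and the remaining inner members of the cell, and equals $1$ at $g_0,\dots,g_L$.

One period of updating does not increase $\Psi$ anywhere. At $w$, $v$ and $u$ this is because conductances increase towards the line. At the hub, the velocity is at most $-N\cdot\kappa/N+\kappa=0$. Elsewhere no active neighbour has a larger value. Since $\Psi$ bounds the absolute deviations at time $H$, it bounds them for ever. Inner members therefore stay within $o(1)$ of $y_k$.

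\textbf{Step 4: conclusion.} The active links never change after time $H$, so each camp converges to a consensus. By Step 3, its value is $y_k+o(1)$. The owners carry almost all the influence, and by the choice of $M$ the leaves make up all but a share $\epsilon/2$ of the agents. By \eqref{lln}, if $N$ is large enough then for all large $n$ both long-run distributions are within $\epsilon$ of $\nu$. \hfill\qed

\subsection{The remaining results}

\paragraph{Proof of Theorem \ref{threshold} and Proposition \ref{liars}.}
Let $q<q^*$. By Theorem \ref{rate}, with probability tending to one all beliefs converge to $\sum_is_ix_{i0}$. This differs from $\sum_is_iX_i$ by at most the coalition's influence, so it tends to $\mu$ in probability.

Let $q>q^*$. Pooling the signals on each side of $c^*$ gives a mean-preserving contraction with atoms $q^*$ and $1-q^*$. Neither lies in $[q,1-q]$ and neither equals $\mu$. Apply Theorem \ref{outcomes}(ii) with a small enough tolerance, taking the partisans as the coalition. \hfill\qed

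\paragraph{Proof of Proposition \ref{nonrev}.}
We may assume $\eta\le\min\{q,1-q\}/4$. Take agents $1,2,3$ and a crowd of $n\ge2$ others. Put $T_{12}=T_{23}=\frac12$ and $T_{31}=(1-\eta)/2$. For each $i$ in the crowd, put $T_{3i}=\eta/(2n)$ and $T_{i1}=1/n$. All remaining weight is on self-links. Influence is proportional to $1$ for agents $1,2,3$ and to $\eta/2$ for the others, so this is a large society.

With a fixed positive probability, $X_1,X_3\ge1-\eta$ and $X_2\le\eta$. We show by induction that agents 1 and 2 then never move and that $x_{3t}\ge1-2\eta$. If this holds at $t$, the links of agents 1 and 2 have differences at least $1-3\eta>\theta$ and are cut. Agent 3 listens to agent 1, so
\[
x_{3,t+1}\ge\tfrac12(1-2\eta)+\tfrac12(1-\eta)^2\ge1-2\eta .
\]
Every member of the crowd with a signal above $q$ is within $\theta$ of $X_1$, and converges to it. \hfill\qed

\paragraph{Proof of Proposition \ref{shock}.}
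Put $r=\max\{\frac12,1-q\}$.

(i) Choose $c$ slightly below the median with $\overline m(c)>r$. More than half of the signals exceed $c$, so $\underline m(c)\le2\mu-\overline m(c)<1-r=\min\{\frac12,q\}$. Pooling on each side of $c$ therefore gives a contraction with no mass on $[q,1-q]$ and a strict majority strictly above $\frac12$. Apply Theorem \ref{outcomes}(ii).

(ii) Suppose that Left fails to win at infinitely many dates. Then agents with limits of at least $\frac12$ have total influence at least $\frac12$. If there is a consensus, this requires $\sum_is_iX_i\ge\frac12$, which has vanishing probability. Otherwise these limits are at least $r$, by Proposition \ref{basic}. Let $c$ be the median. By \eqref{jensen},
\[
\sum_is_i(X_i-c)_+\ \ge\ \frac{r-c}2\ >\ \frac{m^+-c}2=\E(X-c)_+ .
\]
This also has vanishing probability, by the law of large numbers. \hfill\qed

\end{document}
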